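\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\prob}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\Var}{{\rm Var}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The Number of Chain Records: A Short Proof of the CLT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Gnedin's central limit theorem for chain records, including the asymptotics of the mean and the variance and the strong law. Two first-moment bounds show that the number of records differs from a first-passage index by an error with geometric tails. For $n$ points in the $d$-dimensional cube, the count is thus a Poisson$(\log n)$ variable divided by $d$, up to an error bounded in $L^2$ by an absolute constant.
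\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent uniform points of the cube $Q_d=[0,1]^d$. Write $x\prec y$ if $x\neq y$ and no coordinate of $x$ exceeds the same coordinate of $y$. Starting from $T_0=0$ and $R_0=(1,\ldots,1)$, put
$$T_{k+1}=\min\{n>T_k:\ X_n\prec R_k\},\qquad R_{k+1}=X_{T_{k+1}},\qquad k\geq 0.$$
The points $R_1=X_1,R_2,R_3,\ldots$ are the {\it chain records}, and $N_n=\max\{k:T_k\leq n\}$ is the number of them seen by time $n$. For $d=1$ they are the usual lower records. The notion is due to Gnedin \cite{Chain}, as is the following result.

\begin{proposition}\label{P1}
For every $d$, as $n\to\infty$,
$$\ex\,[N_n]\sim d^{-1}\log n,\qquad \Var[N_n]\sim d^{-2}\log n,$$
and $(N_n-\ex\,[N_n])/\sqrt{\Var[N_n]}$ converges in distribution to the standard Gaussian law.
\end{proposition}

\noindent
Gnedin obtains this from a theorem on general stick-breaking sequences, which also contains a strong law. We prove that theorem as well, under the same assumptions, as Proposition \ref{general}.

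\par The proof in \cite{Chain} compares $N_n$ with the index at which the volume below the record drops under $1/n$. The upper bound comes from uniform order statistics. The lower bound takes a second threshold $(\log n)^2/n$, a second renewal count and large deviation estimates. It holds only with high probability, so further control is needed to pass to the moments. The same scheme is used for a wider class of models in \cite{Constr}. Hwang and Tsai \cite{HT} treat the cube by generating functions and Rice integrals, which also give a rate of convergence. Alsmeyer and Marynych \cite{AM} develop a renewal approximation for general decreasing Markov chains, based on recursions for minimal $L^p$-distances.

\par From \cite{Chain} we keep the stick-breaking description of the records, which is proved again in Lemma \ref{model}, and the idea of comparing with the passage under $1/n$. The simplification comes from treating $N_n$ itself as a stopping time for the stick-breaking. At this stopping time, just as at the passage index, the mean volume is $O(1/n)$, and each further step multiplies it by a constant $\rho<1$. It follows that either stopping time exceeds the other by more than $m$ with probability $O(\rho^m)$. This one estimate transfers the limit law, the moments and the strong law together. For the cube the passage index is a rounded multiple of a Poisson variable, so Proposition \ref{P1} needs no renewal theory.

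\section{The height of the current record}

Let $W,W_1,W_2,\ldots$ be i.i.d.\ variables in $(0,1]$ with $\rho:=\ex\,[W]<1$, and define the {\it heights} $H_0=1$, $H_k=W_1\cdots W_k$. Let $U_1,U_2,\ldots$ be i.i.d.\ uniform on $[0,1]$ and independent of $(W_k)$, and set
\begin{equation}\label{rec}
N_0=0,\qquad N_{n+1}=N_n+{\bf 1}(U_{n+1}<H_{N_n}).
\end{equation}
This is the general counting process of \cite[Section 3]{Chain}. To see that it covers the chain records, let $V_k\in Q_d$ be the coordinate-wise ratio of $R_k$ to $R_{k-1}$.

\begin{lemma}\label{model}
The $V_k$ are independent and uniform in $Q_d$. If $W_k$ is the product of the coordinates of $V_k$, then $(W_k)$ and the record counts $(N_n)$ have the joint law given by {\rm(\ref{rec})}.
\end{lemma}
\begin{proof}
The box below $R_k$ has volume $H_k$, and the points after time $T_k$ form a fresh uniform sample. So for $j\geq1$ and a Borel set $A\subset Q_d$ of volume $|A|$,
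$$\prob(T_{k+1}-T_k=j,\ V_{k+1}\in A\mid X_1,\ldots,X_{T_k})=(1-H_k)^{j-1}H_k\,|A|.$$
Multiplying over $k$, we see that the $V_k$ are independent and uniform, and that given $(V_k)$ the times spent by $(N_n)$ in the states $k=0,1,\ldots$ are independent and geometric with parameters $H_k$. Given $(W_k)$, the process (\ref{rec}) has the same law.
\end{proof}

We now work with (\ref{rec}). Since $H_k\downarrow0$ a.s., the passage index
$$\nu_n:=\min\{k:\ H_k<1/n\}$$
is finite. Let ${\cal G}_k$ be generated by $W_1,\ldots,W_k$ and {\it all} the $U_j$. Then $\nu_n$ is a stopping time for $({\cal G}_k)$. So is $N_n$, because the $U_j$ and $H_0,\ldots,H_k$ decide whether the count has gone beyond $k$ by time $n$. For any finite stopping time $\tau$, the factors $W_{\tau+1},W_{\tau+2},\ldots$ are i.i.d.\ copies of $W$ independent of ${\cal G}_\tau$, as one sees by splitting over the values of $\tau$. In particular,
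\begin{equation}\label{stop}
\ex\,[H_{\tau+m}]=\rho^m\,\ex\,[H_\tau],\qquad m=0,1,\ldots
\end{equation}
By definition $H_{\nu_n}<1/n$. The height of the current record obeys a similar bound in the mean.

\begin{lemma}\label{height}
For $n\geq0$ we have $\ \ex\,[H_{N_n}]\leq 1/(1+(1-\rho)n)$.
\end{lemma}
\begin{proof}
Put $B_n=H_{N_n}$, $b_n=\ex\,[B_n]$ and $c=1-\rho$. By (\ref{rec}),
$$B_n-B_{n+1}=B_n\,{\bf 1}(U_{n+1}<B_n)\,(1-W_{N_n+1}).$$
Here $U_{n+1}$ is independent of $B_n$, and $W_{N_n+1}$ is independent of this pair, which is ${\cal G}_{N_n}$-measurable. Since $\ex\,[B_n^2]\geq b_n^2$,
$$b_{n+1}=b_n-c\,\ex\,[B_n^2]\leq b_n(1-cb_n)\leq \frac{b_n}{1+cb_n}.$$
Thus $1/b_{n+1}\geq 1/b_n+c$, and the claim follows from $b_0=1$.
\end{proof}

\noindent
Closing a moment equation by Jensen's inequality in this way is a standard device.

\section{Deriving the CLT}

The whole comparison is contained in the next lemma. Its first half is a variant of the upper bound in \cite{Chain}, and its second half takes the place of the large deviation argument.

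\begin{lemma}\label{tails}
For all integers $n\geq1$ and $m\geq0$,
$$\prob(N_n>\nu_n+m)\leq\rho^m,\qquad \prob(\nu_n>N_n+m)\leq\frac{\rho^m}{1-\rho}.$$
\end{lemma}
\begin{proof}
On the first event the count has left the state $\nu_n+m$ by time $n$, so $U_j<H_{\nu_n+m}$ for some $j\leq n$. The $U_j$ are independent of $H_{\nu_n+m}$. By the union bound and (\ref{stop}), the probability is at most
$$n\,\ex\,[H_{\nu_n+m}]=\rho^m\,n\,\ex\,[H_{\nu_n}]\leq\rho^m.$$
On the second event $H_{N_n+m}\geq1/n$. By Markov's inequality, (\ref{stop}) and Lemma \ref{height}, the probability is at most
\[
n\,\ex\,[H_{N_n+m}]=\rho^m\,n\,\ex\,[H_{N_n}]\leq\frac{\rho^m}{1-\rho}.\qedhere
\]
\end{proof}

Summing the tails, we obtain for all $n\geq 1$
\begin{equation}\label{L2}
\ex\,[(N_n-\nu_n)^2]\leq\frac{2-\rho}{1-\rho}\sum_{m\geq0}(2m+1)\rho^m
=\frac{(2-\rho)(1+\rho)}{(1-\rho)^3}\leq\frac{3}{(1-\rho)^3}.
\end{equation}
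It remains to identify $\nu_n$. For the cube we take logarithms of the coordinates, as in a remark of Goldie recorded in \cite[Section 5]{Chain}.

\begin{proof}[Proof of Proposition \ref{P1}]
List the coordinates of $V_1$, then those of $V_2$, and so on. Their negative logarithms are independent standard exponential variables, whose partial sums form a Poisson process of rate one. Let $Z_n$ be the number of its points in $[0,\log n]$, so that $Z_n$ is Poisson with mean and variance $\log n$. The $(kd)$th point is $-\log H_k$. Hence $H_k<1/n$ exactly when $kd>Z_n$, that is,
$$\nu_n=\lfloor Z_n/d\rfloor+1.$$
Here $\rho=2^{-d}\leq1/2$, so (\ref{L2}) gives
\begin{equation}\label{Poi}
\|N_n-Z_n/d\,\|_2\leq\sqrt{24}+1<6.
\end{equation}
The means of two random variables differ by at most their $L^2$-distance, and so do their standard deviations. Therefore
$$\bigl|\ex\,[N_n]-d^{-1}\log n\bigr|<6,\qquad
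\bigl|\sqrt{\Var[N_n]}-d^{-1}\sqrt{\log n}\,\bigr|<6.$$
Finally, $(Z_n-\log n)/\sqrt{\log n}$ is asymptotically standard Gaussian. By (\ref{Poi}) and the last display, so is $(N_n-\ex\,[N_n])/\sqrt{\Var[N_n]}$.
\end{proof}

For a general factor $W$, suppose that
$$\mu:=\ex\,[-\log W]\in(0,\infty),\qquad\sigma^2:=\Var[-\log W]<\infty.$$
These conditions imply $W>0$ a.s.\ and $\rho<1$. Like \cite{Chain}, we now use the classical limit theorem for renewal counts, in the following form (see \cite[Chapters 2 and 3]{Gut}). Let a random walk start at $0$ and have i.i.d.\ nonnegative steps, lattice or not, with mean $\mu>0$ and variance $\sigma^2<\infty$. Let $\nu(t)$ be the first index at which it exceeds $t$. Then, as $t\to\infty$,
\begin{equation}\label{ren}
\begin{gathered}
\ex\,[\nu(t)]=t/\mu+O(1),\qquad \Var[\nu(t)]=\sigma^2\mu^{-3}t+o(t),\\
\frac{\nu(t)-t/\mu}{\sqrt t}\stackrel{d}{\to}{\cal N}(0,\sigma^2\mu^{-3}),\qquad
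\frac{\nu(t)}{t}\to\frac1\mu\quad{\rm a.s.}
\end{gathered}
\end{equation}

\begin{proposition}\label{general}
Under these assumptions the process {\rm(\ref{rec})} satisfies
$$\ex\,[N_n]=\frac{\log n}{\mu}+O(1),\qquad \Var[N_n]=\frac{\sigma^2}{\mu^3}\log n+o(\log n),$$
$$\frac{N_n-\mu^{-1}\log n}{\sqrt{\log n}}\stackrel{d}{\to}{\cal N}(0,\sigma^2\mu^{-3}),\qquad
\frac{N_n}{\log n}\to\frac1\mu\quad{\rm a.s.}$$
\end{proposition}
\begin{proof}
For the walk with steps $-\log W_k$ we have $\nu_n=\nu(\log n)$. By (\ref{L2}) the difference $D_n=N_n-\nu_n$ is bounded in $L^2$, so the first three assertions follow from (\ref{ren}) as in the preceding proof. Moreover $\ex\,[\sum_{j\geq1}(D_{2^j}/j)^2]<\infty$, whence $D_{2^j}/j\to0$ a.s. This gives the strong law along $n=2^j$. It extends to all $n$ because $N_n$ is nondecreasing and $\log 2^{j+1}\sim\log 2^j$.
\end{proof}

\section{Other regimes}

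The constant in (\ref{Poi}) does not depend on $d$, so the dimension may grow with the sample size.

\begin{corollary}
For sampling from $Q_d$ with $d=d(n)$, the count $N_n$ is asymptotically Gaussian if and only if $d=o(\sqrt{\log n})$.
\end{corollary}
\begin{proof}
If $d^{-1}\sqrt{\log n}\to\infty$, the proof of Proposition \ref{P1} applies unchanged. Otherwise $\Var[N_n]$ is bounded along a subsequence. By Chebyshev's inequality the integer-valued variable $N_n$ then has an atom of mass bounded away from zero along that subsequence, so no normalisation of it has a continuous limit law.
\end{proof}

Lemma \ref{tails} also makes no assumption on the moments of $\log W$. Whenever $(\nu_n-a_n)/c_n$ has a limit law for some constants $a_n$ and $c_n\to\infty$, the variables $(N_n-a_n)/c_n$ have the same limit. This includes the stable limits that arise when $-\log W$ has a heavy tail.

\end{document}
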